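# Supersolids and multi-boson superfluids from long-range tunneling and repulsion in a subwavelength lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atoms in a Raman-induced subwavelength lattice repel each other over several sites and tunnel over a selectable distance. Numerical work on this lattice has found density waves of period two and three, as well as normal and chiral superfluids. We show analytically that the same Hamiltonian contains an infinite family of further phases. Suppose that tunneling over $p$ sites dominates and that repulsion excludes distances below $q>p/2$. The ground state is then a superfluid with crystal period $d=\gcd(p,q)$ and flux period $2\pi/M$, where $M=p/d$. State-independent repulsive collisions suffice to reach every $d$ and every $M$. We solve this limit exactly. We then prove that its crystalline order, its hidden string order and its gap to charges not divisible by $M$ survive finite repulsion, long-range tails and weak frustrated tunneling, uniformly in system size. Three resonantly coupled internal states already give a trimer phase.

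---

Long-range couplings allow quantum matter to order while remaining fluid. A supersolid keeps a crystal structure at variable density, and a pair superfluid conducts although single particles are gapped. Both are difficult to obtain from short-range repulsion in one dimension. Both are also difficult to establish theoretically, because perturbation theory about a gapped state does not apply.

Burba, Juzeliūnas, Spielman and Barbiero [1] showed that a Raman-induced subwavelength lattice [2] combines long-range repulsion with long-range, frustrated tunneling. Their matrix-product-state calculations identified density waves of period two and three and normal and chiral superfluids. They found no supersolid, and they proposed state-dependent interactions as a route to pair superfluidity. That route was recently followed numerically in a related lattice [3]. Synthetic-dimension models on a pre-existing lattice likewise display crystals, supersolids and pair superfluids [4–6].

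Several models anticipate parts of our mechanism. Second-neighbor tunneling with nearest-neighbor repulsion gives a period-two supersolid [7,8], which is our case $p=q=2$. Hard rods with nearest-neighbor tunneling are solved by removing their excluded length [9,10]. Hidden order of the particle sequence occurs in a constrained ladder [10], in the $t$–$J_z$ chain [11] and with correlated hopping [12]. Away from solvable limits, the evidence in these works is numerical or approximate. Yin and Lucas [13] proved that symmetry breaking is stable in certain gapless magnets. Their method needs a commuting reference Hamiltonian and a macroscopic energy barrier, and neither is available here.

We extend the phase diagram of Ref. [1] to every crystal period and every cluster charge without adding any term to its Hamiltonian. We first identify a hierarchy of couplings that arises in deep lattices, and we solve its limiting form. We then prove that the resulting order persists at finite couplings, with unrestricted site occupation and tunneling amplitudes of any sign. The proof locates a domain wall by repeated bisection, so it needs neither a spectral gap nor a positive wavefunction.

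## I. Model derivation

### A. Physical setup

Raman beams of wavelength $\lambda$ couple $N$ internal states cyclically, with strength $\Omega$ and detunings $\delta_m$. The dressed states experience $N$ shifted sinusoidal potentials, whose minima form a lattice of spacing $a=\lambda/2N$. Following Ref. [1], we describe the lowest band by

$$
H=-\sum_{x}\sum_{r\ge1}J_r\,(b_x^\dagger b_{x+r}+\mathrm{H.c.})+\frac{V_0}{2}\sum_x n_x(n_x-1)+\sum_x\sum_{r\ge1}V_r\,n_xn_{x+r}. \tag{1}
$$

In terms of the Wannier function $w$ and the contact coupling $g>0$,

$$
V_r=g\int w(X)^2w(X-ra)^2\,dX,\qquad J_r=J^\Omega\delta_{r,N}-\gamma_r\int w(X)\,w(X-ra)\,dX . \tag{2}
$$

Here $J^\Omega$ is the native tunneling, and $\gamma_r=N^{-1}\sum_m\delta_me^{2\pi imr/N}$ is real for symmetric detunings.

### B. Hierarchy of couplings

Fix integers $p,q$ with $2\le p<2q$, constants $\Lambda,\kappa>0$, and an energy $P>0$ that will serve as the pressure. We study couplings that satisfy

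$$
\begin{aligned}
&|J_p|\le\Lambda P, && |J_r|\le\varepsilon Pe^{-\kappa r}\quad(r\ne p),\\
&V_r\ge P/\varepsilon\quad(0\le r<q), && 0\le V_r\le\varepsilon Pe^{-\kappa r}\quad(r\ge q),
\end{aligned}\tag{3}
$$

with $\varepsilon$ small. The signs of the $J_r$ are arbitrary. The phases will be labeled by

$$
d=\gcd(p,q),\qquad M=p/d .
$$

Appendix A shows that Eq. (2) produces this hierarchy in two ways. In both, $g$ is fixed, $P$ is of order $|J_p|$, and $\varepsilon\to0$ as $\Omega\to\infty$.

*Resonant coupling.* With all $\delta_m=0$, the deep lattice reaches $(p,q)=(N,\lceil 2N/3\rceil)$ without any tuning.

*Detuned coupling.* The pattern $\delta_m=2\gamma\cos(2\pi pm/N)$ gives any $2\le p\le q$, provided that $N>2p$ and $N\ge3q/2$. The choices $p=q=d$ and $(p,q)=(dM,\,dM+d)$ cover all $d$ and $M$ with $dM\ge2$.

| Coupling | $N$ | $(p,q)$ | $d$ | $M$ | Phase |
|---|---|---|---|---|---|
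| resonant | 2 | (2,2) | 2 | 1 | supersolid |
| resonant | 3 | (3,2) | 1 | 3 | trimer superfluid |
| resonant | 5 | (5,4) | 1 | 5 | pentamer superfluid |
| resonant | 6 | (6,4) | 2 | 3 | trimer supersolid |
| detuned | 5 | (2,2) | 2 | 1 | supersolid |
| detuned | 5 | (2,3) | 1 | 2 | pair superfluid |
| detuned | 7 | (3,3) | 3 | 1 | period-three supersolid |

**Table I.** Examples of deep-lattice phases.

## II. Many-body phase diagram

Let $E(\mathcal N,L)$ be the ground-state energy of $\mathcal N$ atoms on an open chain of $L$ sites. We work at constant pressure, as is natural for hard rods [14], and define

$$
K=H+PL,\qquad G_{\mathcal N}=\min_L\,[E(\mathcal N,L)+PL].
$$

The operator $K$ acts on the direct sum over all lengths. A ground state of $K$ with definite $L$ is an ordinary ground state of Eq. (1) on $L$ sites.

Order the atomic positions as $x_1\le\dots\le x_{\mathcal N}$. To represent the walls, introduce auxiliary positions $x_i=1+q(i-1)$ for $i\le0$ and $x_i=L+q(i-\mathcal N)$ for $i>\mathcal N$. These do not enter $H$. Define the gaps and labels

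$$
y_i=x_{i+1}-x_i,\qquad t_i=x_i-1-q(i-1)\pmod p. \tag{4}
$$

A gap is *short* if $y_i<q$. It is a *defect* if $y_i\notin\{q,q+p,q+2p,\dots\}$. Labels change only across defects. Because $i$ counts the atoms to the left, $e^{2\pi it_i/p}$ is a string operator.

### A. Exact solution

At $\varepsilon=0$, short gaps are forbidden and only $J_p$ remains. Since $p<2q$, no atom can jump over another. Write

$$
y_j=q+pm_j+e_j,\qquad m_j\ge0,\quad 0\le e_j<p,\quad 0\le j\le\mathcal N .
$$

Tunneling transfers one unit between adjacent $m_j$ and conserves every $e_j$. The coordinates $i+\sum_{j<i}m_j$ therefore describe hard-core bosons with nearest-neighbor tunneling on $L_s=\mathcal N+\sum_jm_j$ sites. Their Hamiltonian $H_F$ is equivalent to that of free fermions, and

$$
K=H_F(L_s)+P\Big[1+q(\mathcal N-1)+p(L_s-\mathcal N)+\sum_je_j\Big]. \tag{5}
$$

A defect thus takes up length that the atoms cannot use for motion, at a cost of at least $P$. In the ground state all $e_j$ vanish, and so do all $t_i$. Each atom then lies $q$ sites beyond its predecessor modulo $p$, although the distance itself fluctuates. In particular, all atoms occupy the sublattice $x\equiv1\pmod d$.

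With $\nu=\mathcal N/L_s$, filling the Fermi sea gives $G_{\mathcal N}=\mathcal Nh(P)+O(P)$, where

$$
h(P)=\min_{0<\nu\le1}\Big[-2|J_p|\frac{\sin\pi\nu}{\pi\nu}+P\Big(q-p+\frac p\nu\Big)\Big]. \tag{6}
$$

The minimizer and the filling $\bar n=\mathcal N/L$ obey

$$
pP=\frac{2|J_p|}{\pi}(\sin\pi\nu-\pi\nu\cos\pi\nu),\qquad \frac1{\bar n}=q-p+\frac p\nu . \tag{7}
$$

As $pP$ rises from $0$ to $2|J_p|$, the filling increases continuously from $0$ to $1/q$. At higher pressure the ground state is the period-$q$ density wave.

Superfluidity is seen in the response to a flux $\Phi$ through a ring. Take $J_p>0$, $L\equiv q\mathcal N\pmod p$ and $\bar n<1/q$. Appendix B shows that the ground-state energy attains its minimum $E_0$ precisely at the fluxes $\Phi_0\in(2\pi/M)\mathbb Z$. Near each of them,

$$
E(\Phi)=E_0\cos\frac{p(\Phi-\Phi_0)}{L},\qquad L\,\frac{\partial^2E}{\partial\Phi^2}\Big|_{\Phi_0}\longrightarrow\frac{2J_pp^2\bar n}{\pi\nu}\sin\pi\nu>0. \tag{8}
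$$

Each minimum is $d$-fold degenerate, with momenta spaced by $2\pi/d$. The state therefore has nonzero stiffness, the flux period of charge-$M$ carriers, and crystal period $d$.

For $p=q$ it is a hard-core Bose gas on one of $p$ sublattices, whose Green function has the known $r^{-1/2}$ decay [15]. For $M>1$, adding one atom shifts all subsequent labels by $q$. Only groups of $M$ atoms can then be added without creating a defect.

### B. Finite repulsion and frustrated tunneling

For $\varepsilon>0$, atoms pass each other, share sites and create defects. Our main result is that the order survives.

**Theorem.** *Fix $p,q,\Lambda,\kappa$ and $0<\theta\le1/2$. There are constants $\varepsilon_0,C,c>0$ such that the following holds for all couplings obeying Eq. (3) with $\varepsilon\le\varepsilon_0$, every $\mathcal N$, and every ground state of $K$ with definite length.*

*(a) Hidden and crystalline order. With probability at least $1-Ce^{-c\sqrt{\mathcal N}}$, all but at most $\theta\mathcal N$ atoms have $t_i=0$. Consequently,*

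$$
\frac1{\mathcal N}\Big|\sum_xe^{2\pi ix/d}\langle n_x\rangle\Big|\ge1-2\theta-Ce^{-c\sqrt{\mathcal N}} .
$$

*(b) Gap. For every length $L\not\equiv1+q(\mathcal N-1)\pmod p$,*

$$
E(\mathcal N,L)+PL\ge G_{\mathcal N}+P/2 .
$$

*(c) Absence of single-atom coherence. If $M>1$, then for all $r\ge1$,*

$$
\frac1{\mathcal N}\sum_x\big|\langle b_{x+r}^\dagger b_x\rangle\big|\le Ce^{-cr^{1/3}} .
$$

*(d) Equation of state.* $\;|G_{\mathcal N}-\mathcal Nh(P)|\le CP(\varepsilon^{1/4}\mathcal N+1)$.

The proof is given in Appendices C–E.

Part (b) yields a charge gap. Let $L$ be a ground-state length for $\mathcal N$ atoms, so that it satisfies the congruence. If $M$ does not divide $m$, the sectors $(\mathcal N\pm m,L)$ both violate it. Hence

$$
E(\mathcal N+m,L)+E(\mathcal N-m,L)-2E(\mathcal N,L)\ge P+\big(G_{\mathcal N+m}+G_{\mathcal N-m}-2G_{\mathcal N}\big). \tag{9}
$$

Average over $\mathcal N$ with a smooth weight of width $W$, centered at a value of order $W$. Since $|G_{\mathcal N}|\le CP\mathcal N$, two summations by parts show that the last term averages to $O(P/W)$. The averaged charge-$m$ gap is therefore at least $P$ in the thermodynamic limit.

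Part (d) shows that this order is not confined to commensurate fillings. We have $G_{\mathcal N}(P')\le G_{\mathcal N}(P)+(P'-P)L$ for $P'$ on either side of $P$, and $h$ is differentiable. The filling therefore converges to Eq. (7) as $\varepsilon\to0$ and $\mathcal N\to\infty$. Any incompressible plateau below $1/q$ has a width, relative to $P$, that vanishes with $\varepsilon$. The gap in Eq. (9) remains of order $P$.

## III. Preparation and detection

At resonance the population of each dressed state is conserved. The populations must either be prepared in the ground-state proportions or be allowed to relax through a weak detuning, which Eq. (3) permits. The hidden order then has a direct meaning: the dressed-state index advances by $q$ from each atom to the next. The staggered readout of Ref. [1] maps this index onto the internal state, so the sequence could be imaged in a dilute gas.

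Time-of-flight images give a second signature. The solvable supersolid with $p=q$ has singular momentum peaks spaced by $2\pi/p$. For $M>1$, part (c) implies that the momentum distribution per atom is bounded and smooth uniformly in system size.

For orientation, consider $^{87}$Rb with $N=3$ and $\Omega=4E_{\rm R}$, where $E_{\rm R}$ is the recoil energy. The interactions tabulated in Ref. [1], together with Eq. (A3), give $V_1/J^\Omega\approx6$ and $V_2/J^\Omega\approx0.05$. These ratios point toward the trimer phase, although our proof does not certify these particular values. The tunneling rate is about $20$ Hz, so the required temperatures are demanding.

## IV. Summary and outlook

*Summary —* The Hubbard model of the Raman subwavelength lattice supports ordered fluids of every crystal period and every cluster charge. They arise because pressure selects the smallest allowed interatomic distance modulo the tunneling range. We obtained their equation of state, stiffness and flux period exactly in a solvable limit. We also proved that their order and their gap to charges not divisible by $M$ persist on an open set of finite couplings.

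*Outlook —* The theorem concerns the single-band model (1) at constant pressure, and we have not estimated $\varepsilon_0$. The stiffness and flux period are derived only at $\varepsilon=0$. Luttinger-liquid theory suggests that they persist, together with algebraic $M$-atom correlations, but we have not proved this. The chiral superfluid of Ref. [1] lies outside the hierarchy (3), and its transitions into the present phases remain to be studied.

## Appendix A: Couplings in a deep lattice

Measure position by $\xi=2\pi X/\lambda$ and set $s=4\Omega/E_{\rm R}$. Up to a constant, the single-particle Hamiltonian is $E_{\rm R}(-\partial_\xi^2+s\sin^2\xi)$. Define $S(\xi)=\int_0^{|\xi|}|\sin\xi'|\,d\xi'$. We use the standard semiclassical results for $s\to\infty$ [16,17]. For $|\xi|<\pi$,

$$
w(\xi)\simeq\Big(\frac{\sqrt s}{\pi}\Big)^{1/4}\frac{e^{-\sqrt s\,S(\xi)}}{\cos(\xi/2)}.\tag{A1}
$$

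For every $\eta>0$ and all $\xi$, one also has $|w(\xi)|\le C_\eta e^{\eta\sqrt s-(1-\eta)\sqrt sS(\xi)}$.

Let $A_r=\min_\xi[S(\xi)+S(\pi r/N-\xi)]$. This quantity is strictly increasing in $r$ and grows linearly at large $r$. For $r\le N$ the minimum is attained at the midpoint, so $A_r=2-2\cos(\pi r/2N)$. Laplace's method gives, for $r<N$,

$$
V_r\propto g\,s^{1/4}e^{-2\sqrt sA_r},\qquad \int w(X)w(X-ra)\,dX\propto e^{-\sqrt sA_r},\tag{A2}
$$

with positive prefactors independent of $s$. For $r\ge N$ the same exponentials are upper bounds, up to an arbitrarily small relative loss in the exponent. The native tunneling is

$$
J^\Omega\simeq\frac4{\sqrt\pi}E_{\rm R}\,s^{3/4}e^{-2\sqrt s}.\tag{A3}
$$

At resonance, $V_r/J^\Omega\propto s^{-1/2}e^{2\sqrt s(1-A_r)}$ for $r<N$. The inequality $A_r<1$ is equivalent to $r<2N/3$. The ratio therefore diverges for $r<2N/3$ and vanishes otherwise, including at equality. This gives $q=\lceil2N/3\rceil$.

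For the detuned pattern, $\gamma_r=\gamma$ when $r\equiv\pm p\pmod N$, and $\gamma_r=0$ otherwise. Choose $\gamma$ so that $|J_p|=\sqrt{V_{q-1}V_q}$. Then:

- Equation (A2) gives $V_{q-1}\gg|J_p|\gg V_q$.
- The other detuning-induced amplitudes have range at least $N-p>p$, so they are exponentially smaller than $J_p$.
- The native tunneling is also exponentially smaller, because $q\le2N/3$ implies $A_{q-1}+A_q<2$.
- The detuning $|\gamma|\propto s^{1/4}e^{-\sqrt s(A_{q-1}+A_q-A_p)}$ tends to zero for $p\le q$, consistent with the single-band description.

In both cases the linear growth of $A_r$ supplies the tail bounds in Eq. (3).

## Appendix B: Flux response

Let $\varepsilon=0$, $J_p>0$ and $L=q\mathcal N+p(L_s-\mathcal N)$, with $L_s>\mathcal N\ge2$. A hop to the right acquires the phase $e^{ip\Phi/L}$. In the defect-free sector, order the positions as $x_1<\dots<x_{\mathcal N}<x_1+L$ and set

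$$
\zeta_i=[x_i-(q-p)i]/p .
$$

A hop changes one $\zeta_i$ by $\pm1$. A forbidden hop would make two of them coincide modulo $L_s$. The determinants $\det[e^{ik_a\zeta_b}]$ therefore solve the eigenvalue equation with energy $-2J_p\sum_a\cos(k_a-p\Phi/L)$.

The relabeling $(x_1,\dots,x_{\mathcal N})\to(x_2,\dots,x_{\mathcal N},x_1+L)$ permutes the $\zeta_i$ cyclically, adds $q/p-1$ to all of them, and adds $L_s$ to the last. Invariance requires

$$
e^{ik_aL_s}\,e^{i(q/p-1)\sum_bk_b}=(-1)^{\mathcal N-1}.\tag{B1}
$$

At fixed total momentum this is a free-fermion ring with a twisted boundary condition, so these solutions are complete. Their energy is at least

$$
E_0=-2J_p\,\frac{\sin(\pi\mathcal N/L_s)}{\sin(\pi/L_s)}.
$$

Equality requires consecutive momenta centered on $p\Phi/L$ modulo $2\pi$. Sectors with defects are twisted free-fermion problems on shorter rings, for which this bound is strictly higher.

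A consecutive set has the form

$$
k_a=\beta+\frac{2\pi}{L_s}\Big(a-\frac{\mathcal N+1}2\Big)+2\pi n\,\delta_{a,1}.
$$

The integer $n$ multiplies the determinant by $e^{2\pi in\zeta_1}$ and matters only modulo $p$. Since $L_s+(q/p-1)\mathcal N=L/p$, Eq. (B1) becomes

$$
\beta L/p+2\pi nq/p\in2\pi\mathbb Z .
$$

Thus $\beta=p\Phi_0/L$ with $\Phi_0\in(2\pi/M)\mathbb Z$. Each $\Phi_0$ occurs for $d$ values of $n$ spaced by $M$, whose momenta $\sum_ak_a/p$ differ by multiples of $2\pi/d$. Summing the cosines gives Eq. (8).

## Appendix C: Energy cost of a defect

From now on we set $P=1$ and take $\varepsilon$ sufficiently small. Constants never depend on $\varepsilon$, $\mathcal N$ or $L$. In this appendix they depend only on $p,q,\Lambda,\kappa$.

A configuration is specified by its gap vector $y=(y_0,\dots,y_{\mathcal N})$, which also determines $L$. Write $K=D+T$, with $D$ diagonal and $T$ the tunneling. For a normalized state $\psi$ supported on finitely many configurations, let

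$$
\mathcal E=\langle\psi|K-G_{\mathcal N}|\psi\rangle\ge0 .
$$

Probabilities refer to $|\psi(y)|^2$.

### 1. Hops and repairs

A hop from $x$ to $x'$ *touches* the sites and atoms in the closed interval between $x$ and $x'$. It changes $x_i$ only for the atoms it touches, and its reverse touches the same indices. A hop that touches neither end of a gap lies entirely on one side of that gap, since it starts on an occupied site. Such a hop remains available, with the same amplitude, if the length of the gap is changed.

Define the local density

$$
Z(z)=\sum_xe^{-\kappa|x-z|/6}\,n_x .
$$

Put $Z_i=Z(x_i)$ for real atoms and $Z_i=0$ otherwise. A hop of range $r$ has amplitude $|J_r|\sqrt{n_x(n_{x'}+1)}\le|J_r|(n_x+n_{x'})$. At most $2(r+1)$ such hops touch a given site. Therefore

$$
\sum_{\text{hops touching }z}|T|\,(r+1)^2e^{\kappa r/4}\le C\sum_xe^{-\kappa|x-z|/2}n_x\le CZ(z).\tag{C1}
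$$

If the range $r=p$ is omitted, the bound gains a factor $\varepsilon$.

A *repair* is a map $y\mapsto\tilde y=y+\tau(y)$ between configurations. For each value of $\tau$, let $U_\tau$ project onto the configurations with that value and translate them by $\tau$. Then $\sum_\tau\|U_\tau\psi\|^2=1$, and

$$
R=\sum_\tau\langle U_\tau\psi|K-G_{\mathcal N}|U_\tau\psi\rangle\ge0 .
$$

Comparing $R$ with $\mathcal E$ term by term gives

$$
\mathcal E\ge R+\langle D(y)-D(\tilde y)\rangle-\sum_{y\ne y'}|\psi(y)||\psi(y')|\,\mu(y,y'),\tag{C2}
$$

where

$$
\mu(y,y')=\big|T(y,y')-\delta_{\tau(y),\tau(y')}T(\tilde y,\tilde y')\big| .
$$

Since $\mu$ is symmetric, the last sum in Eq. (C2) is at most $\langle\sum_{y'}\mu(y,y')\rangle$. Moreover, $\mu$ vanishes unless $\tau(y)\neq\tau(y')$ or one of the two hops touches an end of a repaired gap.

### 2. Local bounds

**Lemma 1.** *For every state, every real atom $i$, every integer $r$ and every gap $j$,*

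$$
\langle n_{x_i+r}^2\rangle\le2+\mathcal E,\qquad\langle Z_i^2\rangle+\langle y_j\rangle\le C(1+\mathcal E),\qquad\mathrm{Prob}(y_j<q)\le C\varepsilon(1+\mathcal E).
$$

*Proof.* Let $\sigma=\sup_{i,r}\langle n_{x_i+r}^2\rangle$, so that $1\le\sigma\le\mathcal N^2$. Minkowski's inequality gives $\langle Z(x_i+r)^2\rangle\le C\sigma$.

Fix $i$ and $r$, and put $z=x_i+r$. Repair a configuration by setting to $q$ every short gap whose left end is at $z$. Let $\Gamma$ count the pairs of atoms at distance less than $q$ that this repair separates. Then $\Gamma\ge n_z(n_z-1)/2$, and $\Gamma\ge1$ whenever any gap is repaired.

The repair removes interaction energy at least $\Gamma/\varepsilon$ and increases $L$ by at most $qn_z$. Every pair whose distance changes lies on opposite sides of $z$ or on it. Its new distance is at least $q$ and at least its old distance. The new interaction energy of these pairs is therefore at most $\varepsilon Z(z)^2$.

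A hop can change $\tau$ only if it touches $x_i$ or a site in $[z,z+q]$. The repaired gaps have at most $n_z+1$ ends, all originally in $[z,z+q]$, and no distance decreases. Applying Eq. (C1) before and after the repair gives

$$
\sum_{y'}\mu(y,y')\le C\big[1+Z_i^2+Z(z)^2\big].
$$

Equation (C2) now yields $\langle\Gamma\rangle\le\varepsilon(\mathcal E+C\sigma)$. Since $n_z^2\le1+4\Gamma$, taking the supremum gives $\sigma\le1+4\varepsilon(\mathcal E+C\sigma)$. For small $\varepsilon$ this implies $\sigma\le2+\mathcal E$, and hence the bound on $Z_i$. The choice $r=0$ gives the bound on short gaps. The two wall gaps are never short.

Finally, use the repair that replaces $y_j$ by $\min(y_j,q)$. It shortens the chain by $(y_j-q)_+$ and creates interaction energy at most $\varepsilon Z_jZ_{j+1}$. Only hops touching atom $j$ or $j+1$ contribute to $\mu$. Their total amplitude, before and after the repair, is at most $C(Z_j+Z_{j+1})$. Equation (C2) gives the bound on $\langle y_j\rangle$. ∎

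### 3. Removing defects

For an interval $I\subset\{0,\dots,\mathcal N\}$, define the repair

$$
\tilde y_j=q+p\big\lfloor(y_j-q)_+/p\big\rfloor\quad(j\in I),\tag{C3}
$$

leaving all other gaps unchanged.

**Lemma 2.** *If $\mathcal E\le1$, the repair (C3) satisfies*

$$
\mathcal E\ge R+\sum_{j\in I}\mathrm{Prob}(y_j\text{ is a defect})-C\varepsilon^{1/4}|I| .
$$

*Proof.* Because $p<2q$, we have $\tilde y_j\ge\max(q,y_j/3)$ for $j\in I$. No distance shrinks by more than a factor of three. The middle expression in Eq. (C1), evaluated at atom $j$ after the repair, is thus still bounded by the original $CZ_j$.

Repairing a defect that is not short removes at least one site. Repairing a short gap adds at most $q$ sites. The new interaction energy across gap $j$ is at most $\varepsilon Z_jZ_{j+1}$. Lemma 1 therefore gives

$$
\langle D(y)-D(\tilde y)\rangle\ge\sum_{j\in I}\mathrm{Prob}(y_j\text{ is a defect})-C\varepsilon|I| .
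$$

Only hops touching an atom $j\in I\cup(I+1)$ contribute to $\mu$. Those of range other than $p$ contribute at most $C\varepsilon|I|$ to Eq. (C2).

To treat range $p$, let $\mathcal S_j$ be the event that one of $y_{j-2},\dots,y_{j+1}$ is short. Consider a hop of range $p$ that touches atom $j$ and connects two configurations outside $\mathcal S_j$. It cannot touch three atoms, because they would span at least $2q>p$ sites. It cannot touch two, because the stationary atom would be at least $q$ sites from both the start and the end of the hop.

The hop therefore moves atom $j$ alone. It has amplitude $-J_p$ and changes $(y_{j-1},y_j)$ by $(\pm p,\mp p)$. This change preserves $\tau$, and it is a hop of the same amplitude after the repair. Hence $\mu=0$.

The same reasoning applies to a range-$p$ hop between $\tilde y$ and $\tilde y'$ when $\tau(y)=\tau(y')$ and $y,y'\notin\mathcal S_j$, since the repair creates no short gaps.

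Every remaining contribution at atom $j$ thus has $y$ or $y'$ in $\mathcal S_j$. By Eq. (C1), two applications of the Cauchy–Schwarz inequality and Lemma 1, these contributions sum to at most

$$
C\langle\mathbf 1_{\mathcal S_j}Z_j\rangle^{1/2}\langle Z_j\rangle^{1/2}\le C\,\mathrm{Prob}(\mathcal S_j)^{1/4}\le C\varepsilon^{1/4}.
$$

Summing over $j$ proves the lemma. ∎

## Appendix D: From local defects to long-range order

Lemma 2 is useful only on short intervals, because its error grows with $|I|$. We now extend it to all scales.

For a block $I$ of $\ell$ consecutive indices, which may include auxiliary ones, define

$$
F(I)=\ell-\max_t\#\{i\in I:\ y_i\ge1,\ t_i=t\},\qquad u(I)=F(I)/\ell .
$$

Thus $F(I)$ counts the exceptions to the majority label. Only the last atom on each site can count toward the majority. A hop of range $r$ therefore changes $F(I)$ by at most $r+1$, and it leaves $F(I)$ unchanged unless it touches an atom in $I$. Also, $F(I)>0$ implies that some $y_i$ with $i\in I$ is a defect.

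Set $\theta_1=\theta/8\le1/16$. Constants may now depend on $\theta$.

**Lemma 3.** *There is an $\ell_0$ such that the following holds for small $\varepsilon$. If the length of $I$ is a power of two not smaller than $\ell_0$, then every state supported on $\{u(I)\ge\theta_1\}$ has $\mathcal E\ge1/2$.*

*Proof.* Let $\Delta(\ell,\vartheta)$ be the infimum of $\min(1,\mathcal E)$ over blocks of length $\ell$ and states supported on $\{u(I)\ge\vartheta\}$. Let $I_1,I_2,I_3$ be the left, central and right sub-blocks of length $\ell/2$.

If $u(I)\ge\vartheta$ and $\vartheta\le1/4$, then $u(I_a)\ge\vartheta$ for some $a$. Indeed, otherwise each sub-block has fewer than $\ell/8$ exceptions. Adjacent sub-blocks overlap in $\ell/4$ indices, so all three have the same majority label. This would give $u(I)<\vartheta$.

For $0<\eta<\vartheta$, put

$$
\chi_a=\min\{1,\ (u(I_a)-\vartheta+\eta)_+/\eta\},\qquad f_a=\chi_a/|\chi| ,
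$$

where $|\chi|$ is the Euclidean norm of $(\chi_1,\chi_2,\chi_3)$. On $\{u(I)\ge\vartheta\}$ we have $|\chi|\ge1$, where normalization does not increase distances. A hop within this set therefore obeys

$$
\sum_a[f_a(y)-f_a(y')]^2\le\frac{12(r+1)^2}{\eta^2\ell^2}.
$$

For $\psi$ supported on this set, the IMS localization identity [18] reads

$$
\sum_a\langle f_a\psi|K-G_{\mathcal N}|f_a\psi\rangle=\mathcal E-\frac12\sum_{y,y'}\psi^*(y)T(y,y')\psi(y')\sum_a[f_a(y)-f_a(y')]^2 .
$$

If $\mathcal E\le1$, Eq. (C1) and Lemma 1 bound the last term by $C(\eta\ell)^{-2}\sum_{i\in I}\langle Z_i\rangle\le C/(\eta^2\ell)$. Each $f_a\psi$ is supported on $\{u(I_a)\ge\vartheta-\eta\}$. Hence

$$
\Delta(\ell,\vartheta)\ge\Delta(\ell/2,\vartheta-\eta)-\frac{C}{\eta^2\ell}.\tag{D1}
$$

Choose $\eta=\ell^{-1/4}$ at each scale. Both losses are then summable over powers of two. Fix a power of two $\ell_0\ge4$ so large that, over all scales above $\ell_0$, the threshold loses at most $\theta_1/2$ and the energy loses at most $1/4$.

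Now take $\varepsilon$ small. Lemma 2 gives $\Delta(\ell_0,\theta_1/2)\ge1-C\ell_0\varepsilon^{1/4}\ge3/4$. Iterating Eq. (D1) gives $\Delta(\ell,\theta_1)\ge1/2$. ∎

An Agmon estimate [19] converts this energy bound into a probability bound.

**Lemma 4.** *In a ground state with definite length, for the blocks of Lemma 3 and for every gap,*

$$
\mathrm{Prob}\big(u(I)\ge2\theta_1\big)\le Ce^{-c\sqrt\ell},\qquad\mathrm{Prob}(y_j\ge v)\le Ce^{-cv}.
$$

*Proof.* Let $F$ be a function that changes only under hops touching one of at most $\ell$ specified atoms, and then by at most $r+1$. Suppose that all states supported on $\{F\ge F_0\}$ have $\mathcal E\ge1/2$. Put

$$
f=e^{\alpha(F-F_0)_+},\qquad\alpha=c_0/\sqrt\ell,\qquad Q=\langle f\psi|K-G_{\mathcal N}|f\psi\rangle ,
$$

with $c_0\le\kappa/4$. Since $(K-G_{\mathcal N})\psi=0$, the value of $Q$ is unchanged if $f$ is replaced by $f-1$. The function $f-1$ is supported on $\{F\ge F_0\}$, so $\|(f-1)\psi\|^2\le2Q$. It follows that $\|f\psi\|^2\le2+4Q$.

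The eigenvalue equation also gives

$$
Q=-\frac12\sum_{y,y'}\psi^*(y)T(y,y')\psi(y')\,[f(y)-f(y')]^2 .
$$

For a hop of range $r$ we have $[f(y)-f(y')]^2\le f(y)f(y')\,\alpha^2(r+1)^2e^{\alpha(r+1)}$. Equation (C1) and Lemma 1, applied to $f\psi$, then yield

$$
Q\le C\alpha^2\ell\,\big(\|f\psi\|^2+Q\big)\le Cc_0^2\,(2+5Q).
$$

For small $c_0$ this forces $Q\le1$, and so $\|f\psi\|^2\le6$. Markov's inequality gives $\mathrm{Prob}(F\ge F_0+v)\le6e^{-2\alpha v}$.

For the first claim, take $F=F(I)$ and $F_0=v=\theta_1\ell$, and use Lemma 3. For the second, take $F=y_j$ and $\ell=2$. The bound on $\langle y_j\rangle$ in Lemma 1 then supplies a constant $F_0$. ∎

## Appendix E: Proof of the theorem

**Part (a).** Choose a power of two with $2\mathcal N\le\ell<4\mathcal N$, and take the block of length $\ell$ that ends at index $\mathcal N$. At least half of its indices are auxiliary and have label zero. If $u(I)<2\theta_1$, the majority label is therefore zero, and there are fewer than $8\theta_1\mathcal N=\theta\mathcal N$ exceptions. Lemma 4 gives the stated probability, with small $\mathcal N$ absorbed into $C$. The density bound follows because $t_i=0$ implies $x_i\equiv1\pmod d$.

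**Part (b).** The auxiliary labels are $0$ on the left and $L-1-q(\mathcal N-1)$ on the right. Suppose that they differ modulo $p$. Take a block so long that each of the two auxiliary groups fills at least a third of it. Every configuration of this length $L$ then has $u(I)\ge1/3$, and Lemma 3 gives $\mathcal E\ge1/2$.

**Part (c).** It suffices to treat large $r$. Choose a power of two with $r^{2/3}\le\ell<2r^{2/3}$, and let $I_a=[a-\ell/2,\,a+\ell/2-1]$. Let $\mathcal B_a$ be the event that either $u(I_a)\ge2\theta_1$ or one of $y_a,\dots,y_{a+\ell-1}$ is at least $r/\ell$. Lemma 4 gives $\mathrm{Prob}(\mathcal B_a)\le Ce^{-cr^{1/3}}$.

The operator $b_{x+r}^\dagger b_x$ takes $y$ to $y'$ with amplitude $\sqrt{n_x(y)\,n_{x+r}(y')}$. Let $a$ be the highest index on site $x$ in $y$, and let $k$ count the atoms strictly between $x$ and $x+r$.

If $k<\ell$, at most $\ell$ gaps starting with $y_a$ span a distance of at least $r$. Hence $y\in\mathcal B_a$.

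If $k\ge\ell$, the labels in $y'$ satisfy

$$
t'_i=t_i\quad(i<a),\qquad t'_i=t_{i+1}+q\quad(a\le i<a+k).
$$

Suppose that both configurations had $u(I_a)<2\theta_1\le1/8$. The left half of $I_a$ would force their majority labels to agree. The right half would force them to differ by $q$. This is impossible, because $M>1$ means $q\not\equiv0\pmod p$. Hence $y$ or $y'$ belongs to $\mathcal B_a$. In this case we also have $x+r\in(x'_a,x'_a+r]$.

Apply the Cauchy–Schwarz inequality separately to the terms with $y\in\mathcal B_a$ and to the remaining terms, which have $y'\in\mathcal B_a$. In each case the unrestricted factor is at most $\sqrt{\mathcal N}$. Therefore

$$
\sum_x|\langle b^\dagger_{x+r}b_x\rangle|\le2\sqrt{\mathcal N}\,\Big(\sum_{a=1}^{\mathcal N}\sum_{v=0}^r\langle\mathbf 1_{\mathcal B_a}\,n_{x_a+v}\rangle\Big)^{1/2}.
$$

By Lemma 1, each expectation is at most $[2\,\mathrm{Prob}(\mathcal B_a)]^{1/2}$. Reducing $c$ absorbs the resulting factor $\sqrt{r+1}$.

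**Part (d).** On the subspace without defects, the quadratic form of $K$ differs from that of Eq. (5) by at most $C\varepsilon\mathcal N$. Using the solvable ground state as a trial state gives

$$
G_{\mathcal N}\le\mathcal Nh+C\varepsilon\mathcal N+C .
$$

For the lower bound, apply Lemma 2 to a true ground state with $I=\{0,\dots,\mathcal N\}$. Since $\mathcal E=0$, we obtain $R\le C\varepsilon^{1/4}\mathcal N$. All repaired components are free of defects, so

$$
R\ge\mathcal Nh-C\varepsilon\mathcal N-C-G_{\mathcal N}.
$$

Combining these inequalities completes the proof. ∎
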